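# One inequality, two test points: a short proof of the Fan–Lv oracle theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Lv proved that folded-concave penalized likelihood in generalized linear models has the weak oracle property and the oracle property, even when $\log p$ grows like a power of $n$. We give a short common proof of both results under the original hypotheses. We maximize the penalized likelihood over a cube and test the first-order inequality at two points. The true parameter gives the Euclidean rate. The Newton point gives stationarity and the sup-norm rate. The proof needs no fixed-point theorem and no second-order expansion of the penalty. It also shows that the curvature hypothesis on the penalty is needed only for strictness of the maximum.

## 1. Previous work and what is new

The main results of Fan and Lv [1] are their Theorem 2 (weak oracle property) and their Theorems 3 and 4 (oracle property). They are restated below as Theorems A and B.

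The original proofs use two different constructions. Theorem A solves the score equation on a cube by Miranda's theorem, which is equivalent to Brouwer's fixed-point theorem. A second-order criterion [1, Theorem 1] then shows that the root is a local maximizer. Theorem B expands the penalized objective to second order and compares its values on a Euclidean sphere with its value at the centre, following Fan and Li [2].

The sphere argument does not give Theorem A. That theorem allows a minimum signal much smaller than $\sqrt{s/n}$, where $s$ is the number of nonzero coefficients. The sphere then leaves the cube on which the hypotheses are made.

Later work reaches related, and sometimes stronger, conclusions under different hypotheses.

- Fan, Xue and Zou [3] identify the estimator with the oracle estimator, for penalties that are constant beyond a multiple of $\lambda$.
- Loh and Wainwright [4, 5] control all stationary points, assuming restricted strong convexity and a global bound on the concavity of the penalty.
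- Li, Scarlett, Ravikumar and Cevher [6] treat the $\ell_1$ penalty, with a minimum signal of order $\sqrt s\,\lambda$.
- Fan and Liao [7, Appendix B] generalize the sphere argument, bounding the penalty to first order.
- Kuchibhotla [8] uses Banach's fixed-point theorem for twice differentiable objectives. Gauss and Nagler [9] use a multivariate intermediate value theorem, with penalties twice differentiable near the active coefficients.
- Brouwer's theorem is used for the corresponding existence step by Ravikumar et al. [10] and by Zhang and Zhang [11, Theorem 6].

I know of no earlier proof of Theorems A and B, under their original hypotheses, that is simpler than the one in [1]. The proof given here simplifies it as follows.

| Step | In [1] | Here |
|---|---|---|
| Estimator | Two constructions | A maximizer over a cube |
| Stationarity and sup-norm rate | Miranda's theorem | Inequality (4) at the Newton point |
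| Euclidean rate | Second-order expansion of likelihood and penalty, uniformly on a sphere | Inequality (4) at the truth |
| Maximality on the true support | Second-order criterion, for Theorem A | Holds by construction |

The main new step is the second row, where the topological theorem is replaced by a two-line argument. The vector field to which [1] applies Miranda's theorem has the form $H^{-1}\nabla f$, with $H$ positive definite. This is the gradient of $f$ for the inner product defined by $H$, so its zero can be found by maximizing $f$. Since this produces a maximizer rather than just a root, it also strengthens the theorems (Section 5).

The tools are classical. Testing the first-order inequality at the truth is standard; see [4]. That $H^{-1}\nabla f$ is an ascent direction underlies scaled gradient methods [12], and invariant convex sets are used in a similar way in the calculus of variations [13]. From [1] I keep the expansion of the score, the union bound, the check of the inactive coordinates and the use of Lyapunov's theorem. All these steps are carried out below, and no result of [1] is invoked.

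## 2. The theorems

### Setting

The responses $y_1,\dots,y_n$ are independent, with densities $\exp\{(y\theta_i-b(\theta_i))/\phi\}$ with respect to a fixed measure. Here $\theta=X\beta^*$, $\phi>0$, and the cumulant function $b$ is smooth with $b''>0$. The errors $\varepsilon_i=y_i-b'(\theta_i)$ have mean $0$ and variance $\phi b''(\theta_i)$.

The $n\times p$ design $X$ is deterministic, and its columns satisfy $\|x_j\|_2=\sqrt n$. The support of $\beta^*$ is $S=\{1,\dots,s\}$, with complement $N$. The rows of $X_S$ are $z_i^T$. Put $d=\frac12\min_{j\in S}|\beta_j^*|$.

The penalized likelihood, with penalty $P=p_{\lambda}$ and $\lambda=\lambda_n$, is
$$
Q(\beta)=\ell(\beta)-\sum_{j=1}^pP(|\beta_j|),\qquad 
\ell(\beta)=\frac1n\sum_{i=1}^n\big\{y_i(X\beta)_i-b((X\beta)_i)\big\}.
$$
Define
$$
H(u)=\frac1n\sum_i b''(\theta_i+z_i^Tu)\,z_iz_i^T,\qquad H=H(0),\qquad 
\tau=\min_{\|u\|_\infty\le d}\lambda_{\min}(H(u)),
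$$
and $J=n^{-1}X_N^T\operatorname{diag}(b''(\theta_i))X_S$.

Let $\kappa$ be the supremum of the local Lipschitz constants of $P'$ at the points of the intervals $I_j=[|\beta_j^*|-d,\,|\beta_j^*|+d]$, $j\in S$. In the notation of [1], $\tau=\tau_0$ and $\kappa=\lambda_n\kappa_0$.

For a matrix, $\|\cdot\|_\infty$ and $\|\cdot\|_{2,\infty}$ denote the largest $\ell_1$ norm and the largest $\ell_2$ norm of a row.

### Hypotheses common to both theorems

These are all hypotheses of the theorems in [1].

**(P)** $P$ is nondecreasing, concave and continuously differentiable on $[0,\infty)$. Moreover $P'(0)=\rho_0\lambda$, with $\rho_0>0$ fixed.

**(S)** There is a constant $M$ such that, for all $j\le p$ and $\|u\|_\infty\le d$,
$$
\lambda_{\max}\Big(\frac1n\sum_i|x_{ij}|\,|b'''(\theta_i+z_i^Tu)|\,z_iz_i^T\Big)\le 2M .
$$

**(T)** There is a constant $c_1>0$ such that $\Pr(|w^T\varepsilon|>t\|w\|_2)\le2e^{-c_1t^2}$ for nonzero $w\in\mathbb R^n$. This is assumed for all $t>0$ if the responses are bounded, and for $0<t\le\|w\|_2/\|w\|_\infty$ otherwise.

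### Statements

**Theorem A** ([1, Theorem 2]). Fix $\gamma\in(0,\frac12]$, $\alpha_1\in[0,\frac12]$ and $C\in(0,1)$. Let $s=O(n^{\alpha_0})$, and put $\alpha=\min(\frac12,2\gamma-\alpha_0)-\alpha_1$. Assume (P), (S), (T), $s=o(n)$, $\log p=O(n^{1-2\alpha})$, and:

- **(A1)** $d\ge n^{-\gamma}\log n$, $\ \|H^{-1}\|_\infty=O(b_s)$ and $P'(d)=o(b_s^{-1}n^{-\gamma}\log n)$, for a positive sequence
$$b_s=o\big(\min\{n^{1/2-\gamma}\sqrt{\log n},\ n^\gamma/(s\log n)\}\big).$$
- **(A2)** $\|JH^{-1}\|_\infty=O(n^{\alpha_1})$, $\ \|JH^{-1}\|_\infty P'(d)\le CP'(0)$, and $\lambda\gg n^{-\alpha}\log^2n$.
- **(A3)** $\kappa=o(\tau)$. If the responses are unbounded, $\max_j\|x_j\|_\infty=o(n^\alpha/\sqrt{\log n})$.

Then, for all large $n$, with probability at least
$$
1-2\big[s/n+(p-s)e^{-n^{1-2\alpha}\log n}\big],\tag{1}
$$
$Q$ has a strict local maximizer $\hat\beta$ with $\hat\beta_N=0$ and $\|\hat\beta_S-\beta_S^*\|_\infty\le n^{-\gamma}\log n$.

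**Theorem B** ([1, Theorems 3 and 4]). Assume (P), (S), (T), $s=o(n)$, $\log p=O(n^\nu)$ for some $\nu\in(0,\frac12)$, and:

- **(B1)** $\tau\ge c$ for a constant $c>0$, $\ \operatorname{tr}H=O(s)$, and $\|J\|_{2,\infty}=O(1)$.
- **(B2)** $d\gg\lambda\gg\max\{\sqrt{s/n},\ n^{(\nu-1)/2}\sqrt{\log n}\}$, and $P'(d)=O(n^{-1/2})$.
- **(B3)** $\kappa=o(1)$. If the responses are unbounded, $\max_j\|x_j\|_\infty=o(n^{(1-\nu)/2}/\sqrt{\log n})$.

(i) There is an estimator $\hat\beta$ with $\|\hat\beta-\beta^*\|_2=O_{\mathbb P}(\sqrt{s/n})$ which, with probability tending to one, is a strict local maximizer of $Q$ with $\hat\beta_N=0$.

(ii) Put $B=nH$. Suppose also that $s=o(n^{1/3})$, $P'(d)=o((sn)^{-1/2})$, $\max_iE|\varepsilon_i|^3=O(1)$ and $\sum_i(z_i^TB^{-1}z_i)^{3/2}\to0$. Let $A_n$ be $q\times s$ matrices, with $q$ fixed, such that $A_nA_n^T$ converges to a positive definite matrix $G$. Then every estimator as in (i) satisfies
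$$
A_nB^{1/2}(\hat\beta_S-\beta_S^*)\ \Rightarrow\ \mathcal N(0,\phi G).
$$

## 3. The deterministic argument

Under the hypotheses of either theorem, $H$ is invertible. Hence $X_S$ has rank $s$, every $H(u)$ is positive definite, and $\tau>0$.

For $u\in\mathbb R^s$ put
$$
f(u)=Q(\beta_S^*+u,0),\qquad g(u)=\nabla\ell(\beta_S^*+u,0)\in\mathbb R^p,\qquad \xi=g(0)=X^T\varepsilon/n .
$$
If $\|u\|_\infty\le d$, then $|\beta_j^*+u_j|\ge d$ for all $j\in S$. So $f$ is continuously differentiable near $u$. Since $P'$ is nonnegative and nonincreasing, the gradient $\eta(u)$ of the penalty term satisfies
$$
\nabla f(u)=g_S(u)-\eta(u),\qquad \|\eta(u)\|_\infty\le P'(d).\tag{2}
$$
For the same $u$, apply Taylor's formula to each function $t\mapsto g_j(tu)$ on $[0,1]$. By (S), its second derivative is at most $2M\|u\|_2^2$ in absolute value. Thus
$$
g_S(u)=\xi_S-Hu-r_S(u),\qquad g_N(u)=\xi_N-Ju-r_N(u),\qquad \|r(u)\|_\infty\le M\|u\|_2^2.\tag{3}
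$$

**The estimator.** Fix $0<R\le d$. Let $\hat u$ maximize $f$ on the cube $K=[-R,R]^s$, and put $\hat\beta=(\beta_S^*+\hat u,0)$. Since $K$ is convex,
$$
\nabla f(\hat u)^T(v-\hat u)\le0\qquad\text{for every }v\in K.\tag{4}
$$
When no argument is shown, $g$, $\eta$ and $r$ are evaluated at $\hat u$.

**Lemma.**

(a) $\tau\|\hat u\|_2\le\|\xi_S\|_2+\sqrt s\,P'(d)$.

(b) If the Newton point $v=H^{-1}(\xi_S-\eta-r_S)$ lies in $K$, then $\hat u=v$.

(c) If $\|\hat u\|_\infty<R$ and $\|g_N\|_\infty<P'(0)$, then $\hat\beta$ is a local maximizer of $Q$ on $\mathbb R^p$. It is strict if $\hat u$ is the only maximizer of $f$ on $K$, which is always the case when $\kappa<\tau$.

*Proof.* (a) The function $t\mapsto\hat u^Tg_S(t\hat u)$ has derivative $-\hat u^TH(t\hat u)\hat u\le-\tau\|\hat u\|_2^2$ on $[0,1]$. Hence (4) with $v=0$ gives
$$
0\le\hat u^T\nabla f(\hat u)\le\hat u^T(\xi_S-\eta)-\tau\|\hat u\|_2^2 .
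$$
Now use Cauchy–Schwarz and (2).

(b) By (2) and (3), $\nabla f(\hat u)=H(v-\hat u)$. So (4) reads $(v-\hat u)^TH(v-\hat u)\le0$, which forces $v=\hat u$.

(c) By continuity, there is a box centred at $\hat\beta$ on which $\beta_S-\beta_S^*\in K$ and $|\partial_j\ell(\beta)|<P'(|\beta_j|)$ for all $j\in N$. In this box, moving a nonzero coordinate $\beta_j$, $j\in N$, to zero strictly increases $Q$. So every point $(\beta_S^*+u,w)$ of the box satisfies
$$
Q(\beta_S^*+u,w)\le f(u)\le f(\hat u)=Q(\hat\beta).
$$
Equality throughout requires that $w=0$ and that $u$ maximize $f$ on $K$.

Finally, subdividing $I_j$ shows that $P'$ is $\kappa$-Lipschitz on it. Therefore
$$(\nabla f(u)-\nabla f(u'))^T(u-u')\le(\kappa-\tau)\|u-u'\|_2^2\qquad(u,u'\in K).$$
If $\kappa<\tau$, then $f$ is strictly concave on $K$ and has only one maximizer there. ∎

## 4. Proofs of the theorems

It remains to insert the rates. In both theorems $\kappa<\tau$ for large $n$. So $\hat u$ is unique, and by compactness of $K$ it is a continuous function of $y$.

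Taking $w=x_j$ and $t=n^{1/2-a}\sqrt{(\log n)/c_1}$ in (T) gives
$$
\Pr\Big(|\xi_j|>n^{-a}\sqrt{(\log n)/c_1}\Big)\le2e^{-n^{1-2a}\log n}.\tag{5}
$$
For unbounded responses, this $t$ is admissible for all $j$ and all large $n$ provided $\max_j\|x_j\|_\infty=o(n^a/\sqrt{\log n})$.

### Proof of Theorem A

Take $R=n^{-\gamma}\log n$. Apply (5) with $a=\frac12$ for $j\in S$, and with $a=\alpha$ for $j\in N$. Both choices are allowed by (A3), since $\alpha\le\frac12$. With probability at least (1),
$$
\|\xi_S\|_\infty\le n^{-1/2}\sqrt{(\log n)/c_1},\qquad 
\|\xi_N\|_\infty\le n^{-\alpha}\sqrt{(\log n)/c_1}.
$$
We work on this event, on which all the following bounds are uniform.

By (3), $\|r\|_\infty\le MsR^2$. By (A1), the Newton point therefore satisfies
$$
\|v\|_\infty\le O(b_s)\Big(\sqrt{(\log n)/n}+P'(d)+sR^2\Big)=o(R).
$$
For large $n$, Lemma (b) gives $\hat u=v$, and so $\|\hat u\|_\infty<R$. Substituting $\hat u=v$ in (3),
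$$
g_N=JH^{-1}\eta+\xi_N-r_N-JH^{-1}(\xi_S-r_S).
$$
By the definition of $\alpha$, we have $\|\xi_S\|_\infty+\|r\|_\infty=O(n^{-\alpha-\alpha_1}\log^2n)$. Hence (A2) gives, for large $n$,
$$
\|g_N\|_\infty\le CP'(0)+O(n^{-\alpha}\log^2n)=(C+o(1))P'(0)<P'(0).
$$
Lemma (c) completes the proof. ∎

### Proof of Theorem B

(i) Take $R=d$. Since $E\|\xi_S\|_2^2=\phi\operatorname{tr}(H)/n$, Lemma (a) gives
$$
E\|\hat u\|_2^2\le\frac{2}{\tau^2}\Big(\frac{\phi\operatorname{tr}H}{n}+sP'(d)^2\Big)=O(s/n).
$$
This proves the rate. Since $d\gg\sqrt{s/n}$, it also gives $\Pr(\|\hat u\|_\infty<R)\to1$.

Apply (5) with $a=(1-\nu)/2$. As $2pe^{-n^\nu\log n}\to0$, the union bound and (B2) give $\|\xi_N\|_\infty=o_{\mathbb P}(\lambda)$. By (3) and $s=o(n)$,
$$
\|g_N\|_\infty\le\|\xi_N\|_\infty+\|J\|_{2,\infty}\|\hat u\|_2+M\|\hat u\|_2^2
=o_{\mathbb P}(\lambda)+O_{\mathbb P}(\sqrt{s/n})=o_{\mathbb P}(\lambda).
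$$
So Lemma (c) applies with probability tending to one.

(ii) Let $\hat\beta$ be any estimator as in (i), and put $u=\hat\beta_S-\beta_S^*$. With probability tending to one, $\|u\|_\infty<d$ and $u$ is a local maximizer of $f$, so that $\nabla f(u)=0$. On that event, (2) and (3) give
$$
\sqrt n\,\|Hu-\xi_S\|_2\le\sqrt{ns}\,\big(P'(d)+M\|u\|_2^2\big)=o(1)+O_{\mathbb P}(s^{3/2}n^{-1/2})=o_{\mathbb P}(1).
$$
The operator norms of $A_n$ and $H^{-1/2}$ are bounded. Therefore
$$
A_nB^{1/2}u=\sqrt n\,A_nH^{-1/2}\xi_S+o_{\mathbb P}(1)=\sum_iW_i+o_{\mathbb P}(1),\qquad W_i=A_nB^{-1/2}z_i\varepsilon_i .
$$
The vectors $W_i\in\mathbb R^q$ are independent and centred, with
$$
\sum_i\operatorname{Cov}(W_i)=\phi A_nA_n^T\to\phi G,\qquad 
\sum_iE\|W_i\|_2^3\le O(1)\sum_i(z_i^TB^{-1}z_i)^{3/2}\to0 .
$$
These are the hypotheses of Lyapunov's central limit theorem, so $\sum_iW_i\Rightarrow\mathcal N(0,\phi G)$. Slutsky's lemma completes the proof. ∎

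## 5. Consequences of the proof

Nothing in this section is needed for Theorems A and B.

**Corollary.** Delete the hypotheses on $\kappa$ from (A3) and (B3). Then both theorems hold with "local maximizer" in place of "strict local maximizer". If $y$ has a Lebesgue density, as in the Gaussian linear model, they hold with their conclusions unchanged.

*Proof.* The hypotheses on $\kappa$ were used only to make $\hat u$ unique. Without them, choose a maximizer measurably, for example the lexicographically smallest. This proves the first claim.

For the second, note that up to a term not depending on $u$, we have $f(u)=\xi_S^Tu+h(u)$, with $h$ continuous and nonrandom. The function $V(\zeta)=\max_{u\in K}\{\zeta^Tu+h(u)\}$ is finite and convex on $\mathbb R^s$. Every maximizer of $f$ on $K$ is a subgradient of $V$ at $\xi_S$. A finite convex function is differentiable, and so has a unique subgradient, Lebesgue-almost everywhere [14, §25]. Since $X_S$ has rank $s$, the vector $\xi_S$ has a density. Hence $\hat u$ is almost surely unique, and Lemma (c) gives strictness. ∎

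The existence of a fixed point alone would not give this corollary. Take $p=s=1$, $b(\theta)=\theta^2/2$ and $\beta^*>0$, with a penalty satisfying $P'(d)<R$ and $P''(\beta^*)<-1$. If $\xi=P'(\beta^*)$, the Newton map $u\mapsto\xi-P'(\beta^*+u)$ sends $K$ into itself and fixes $0$. But $0$ is a strict local *minimizer* of $f$.

**The Lasso.** For $P(t)=\lambda t$ the function $Q$ is concave. The strict local maximizer in Theorem A is then the unique global maximizer, which gives [1, Corollary 1].

**A redundant hypothesis.** In Theorem B(ii), the assumption $s=o(n^{1/3})$ follows from the others. Put $h_i=z_i^TB^{-1}z_i$. The third-moment bound gives $\max_ib''(\theta_i)=O(1)$, so by Hölder's inequality
$$
s=\operatorname{tr}(B^{-1}B)=\sum_ib''(\theta_i)h_i\le O(n^{1/3})\Big(\sum_ih_i^{3/2}\Big)^{2/3}=o(n^{1/3}).
$$
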